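\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{question}[Th]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Fact}[Th]{Fact}
\newtheorem{Convention}[Th]{Convention}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\G}{\operatorname{G}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{Large Iterated Extensions with a Single Ramified Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and $\xi\neq 1$ a root of unity of $p$-power order. The iterated preimages of $\xi$ under $1-x^p$ generate a pro-$p$ extension of $\Q(\xi)$ unramified outside $p$. We show that its Galois group has Hausdorff dimension $p/(p+1)$, and for $\xi\neq -1$ we find the degree of every layer. The case $\xi=-1$ is the tower of $(x+1)^2-2$ studied by Boston and Jones. We prove that this tower is not the maximal pro-$2$ extension of $\Q$ unramified outside $2$, and that no finite set of iterated extensions of quadratic polynomials over $\Q$ generates that field. As an application, the primes dividing an infinite orbit of $x^2-1$ in $\Z$ have density zero.
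\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a number field, $\varphi\in K[x]$ a polynomial of degree at least $2$ and $\alpha\in K$. The preimages of $\alpha$ under the iterates $\varphi^n$ form a rooted tree on which the absolute Galois group $\G_K$ acts. The field they generate is called an \textit{iterated extension}. Aitken, Hajir and Maire \cite{AHM} showed that it is finitely ramified when $\varphi$ is postcritically finite. This gives explicit quotients of Galois groups with restricted ramification which need not be $p$-adic analytic (cf.\ \cite{BJ1}).

The basic example with one ramified prime is $\varphi=(x+1)^2-2$, $\alpha=0$. Its iterated extension lies in the maximal pro-$2$ extension $M$ of $\Q$ unramified outside $2$. (Ramification at infinity is allowed throughout.) It was investigated by Boston and Jones \cite{BJ2}, see also \cite[Section 3]{survey}, and their work leads to the following problem.

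\begin{question}\label{question}
How large is the Galois group of the iterated extension of $(x+1)^2-2$? Is this extension equal to $M$?
\end{question}

The polynomial is conjugate to $x^2-1$. Over a transcendental base point, the geometric Galois group is the closure of the Basilica group of Grigorchuk and \.Zuk \cite{GZ}, and has Hausdorff dimension $2/3$. Pink \cite{Pink} determined the generic groups of all postcritically finite quadratic polynomials, and Adams and Hyde \cite{AH} treated unicritical polynomials. Ahmad, Benedetto, Cain, Carroll and Fang \cite{basilica} proved that the Galois group of $x^2-1$ at a point $x_0\in K$ is the full arithmetic basilica group if and only if $K(\sqrt{-x_0},\sqrt{1+x_0},\zeta_8)$ has degree $16$ over $K$. This was extended to other quadratic polynomials in \cite{BGJT}. The criterion never holds for a subextension of $M/\Q$, since $M$ has only three quadratic subfields. In Question \ref{question} the base point is $x_0=1$, a preimage of the critical point.

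We treat a family of such base points for every prime $p$. Let $W$ be the infinitely iterated wreath product of cyclic groups of order $p$, acting on the $p$-ary tree. For a closed subgroup $G\subseteq W$, let $G[n]$ be the group induced on level $n$. The \textit{Hausdorff dimension} of $G$ is $\liminf_n \log|G[n]|/\log|W[n]|$. Set
\[\ell_n:=\frac{p+p^2+\dots+p^n+\ce{n/2}+p\fl{n/2}}{p+1}.\]

\begin{Th}\label{main}
Let $p$ be a prime, $f(x)=1-x^p$, and let $\xi\neq 1$ be a root of unity of $p$-power order. Let $K_n$ be the splitting field of $f^n(x)-\xi$ over $K=\Q(\xi)$. Then $K_\infty=\bigcup_n K_n$ is a pro-$p$ extension of $K$ unramified outside $p$, and the following hold.
\begin{enumerate}
\item If $\xi\neq -1$, then $[K_n:K]=p^{\ell_n}$. If $\xi=-1$, then $\log_2[K_n:\Q]=\ell_n+O(n)$.
\item The group $\Gal(K_\infty/K)$ has Hausdorff dimension $p/(p+1)$.
\item The field $K_\infty$ contains $\mu_{p^\infty}$, and $\Gal(K_\infty/\Q(\mu_{p^\infty}))$ is topologically finitely generated. The maximal pro-$p$ extension of $K$ unramified outside $p$ has infinite degree over $K_\infty$.
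\end{enumerate}
\end{Th}

No regularity hypothesis on $p$ is needed. The substitution $x\mapsto -(x+1)$ conjugates $(x+1)^2-2$ to $1-x^2$ and sends $0$ to $-1$. Hence the group in Question \ref{question} has Hausdorff dimension $2/3$, and the field is not $M$. The negative answer persists for all quadratic polynomials.

\begin{Th}\label{quadratic}
The field $M$ is not a compositum of finitely many iterated extensions of $\Q$ attached to quadratic polynomials $\varphi\in\Q[x]$ and points $\alpha\in\Q$.
\end{Th}

Jones \cite{Jones} proved that the primes dividing an infinite integer orbit have density zero for the polynomials $x^2+c$ and $x^2+cx-1$ with $c\in\Z$, apart from $x^2-1$ and $x^2+2x-1$. Our description of the Galois group covers these exceptions.

\begin{Th}\label{density}
Let $\varphi$ be $x^2-1$, or $x^2+2x-1$, or $1-x^p$ for a prime $p$. Suppose that $u\in\Z$ has an infinite orbit under $\varphi$. Then the set of primes dividing $\varphi^n(u)$ for some $n\geq 0$ has natural density zero.
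\end{Th}

For instance, this applies to the sequence $2,3,8,63,3968,\dots$. We do not determine the term $O(n)$ in Theorem \ref{main}, nor do we decide whether a polynomial of higher degree can generate $M$.

\section{The generic Galois group}
Fix a prime $p$, and put $f(x)=1-x^p$ and $k=\Q(\mu_{p^\infty})$. The critical orbit of $f$ is $0\mapsto 1\mapsto 0$. If $\tau\neq 0,1$ lies in a field of characteristic zero, its iterated preimages therefore avoid $0$ and $1$, and form a $p$-ary tree $T_\tau$. The children of a vertex are a single $\mu_p$-orbit, and $W$ is the group of tree automorphisms commuting with these $\mu_p$-actions. As $z$ runs over the children of $\tau$, we have
\begin{equation}\label{norms}
z^p=1-\tau,\qquad \prod_z(1-z)=\tau.
\end{equation}
By induction on $n$, these identities give the following.

\begin{Fact}\label{roots}
The field generated by level $n$ of $T_\tau$ contains a $p^{\fl{n/2}}$-th root of $\tau$ and a $p^{\ce{n/2}}$-th root of $1-\tau$.
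\end{Fact}

\begin{Convention}
Subgroups are closed, and generation is understood topologically. We write $[g,h]=g^{-1}h^{-1}gh$, and denote the lower central series of $G$ by $\gamma_j(G)$, so that $G'=\gamma_2(G)$. Fix a generator of $\Z_p(1)$. For a field $L\supseteq k$ and $u\in L^\times$, let $\kappa_u:\G_L\rightarrow\Z_p$ be the Kummer character of $u$. It vanishes when $u\in\mu_{p^\infty}$.
\end{Convention}

\begin{Def}
Let $t$ be an indeterminate. Let $B\subseteq W$ be the Galois group over $k(t)$ of the field generated by $T_t$. For a vertex $v$, let $B_v\simeq B$ be the Galois group over $k(v)$ of the field generated by $T_v$. If $g$ fixes $v$, we write $g_v$ for its restriction to $T_v$.
\end{Def}

Since $f^n(x)-t$ is irreducible, $B$ is transitive on each level. By Galois theory, the stabilizer of $v$ in $B$ maps onto $B_v$. When a subgroup of $B_v$ is said to be contained in $B$, its elements are extended by the identity outside $T_v$.

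The proof of Theorem \ref{main} has three steps.
\begin{enumerate}
\item We describe $B$ in terms of Kummer characters.
\item Over $k$, the Galois group at $\xi$ lies in the kernel $N$ of $\kappa_t$, which has infinite index in $B$. We give a criterion for a subgroup to be all of $N$, and verify it when $\xi\neq -1$.
\item When $\xi=-1$, we show that the Galois group maps onto $B_v$ at the four vertices of level $2$, and that these maps are sufficiently independent.
\end{enumerate}
Lemmas \ref{structure}--\ref{normal} are versions of known properties of the Basilica group and its $p$-ary analogue (cf.\ \cite{GZ,Pink,pBasilica,AH}). We prove them in the form that is needed here.

By Fact \ref{roots}, $\kappa_t$ and $\kappa_{1-t}$ are characters of $B$. Put $N=\ker\kappa_t$, and let $N_v=\ker\kappa_v\subseteq B_v$. Let $S$ be the stabilizer of level $1$ in $B$, which is the kernel of $\kappa_{1-t}$ modulo $p$. Below, $z$ runs over the children of $t$.

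\begin{Lemma}\label{structure}
The group $B$ has the following properties.
\begin{enumerate}
\item It is generated by generators $a,b$ of inertia groups above $t=0$ and $t=1$. The map $(\kappa_t,\kappa_{1-t})$ identifies $B/B'$ with $\Z_p^2$, and we may assume that $a\mapsto(1,0)$ and $b\mapsto(0,1)$.
\item The group $S$ consists of the tuples $(g_z)\in\prod_z B_z$ for which $\kappa_z(g_z)$ is independent of $z$. For $g\in S$,
\[\kappa_{1-t}(g)=p\,\kappa_z(g_z),\qquad \kappa_t(g)=\sum_z\kappa_{1-z}(g_z).\]
\item The group $B'$ contains $B_v'$ for every vertex $v$, and it projects onto $N_z$. The group $N\cap S$ projects onto $B_z$, and $N$ is transitive on each level.
\item The group $\gamma_3(B)$ is the normal closure of $[[a,b],b]$, and $\gamma_3(B)\supseteq B''\supseteq\gamma_3(B_z)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By induction, each vertex of level $n$ lies in $k((t^{-1/p^n}))$ and has leading term $\eta\, t^{1/p^n}$ with $\eta\in\pm\mu_{p^\infty}$. Thus there is no constant field extension, and $B$ is a quotient of the geometric fundamental group of $\mathbb{P}^1\setminus\{0,1,\infty\}$. This gives $a$ and $b$. The surjection $B/B'\rightarrow\Z_p^2$ is an isomorphism because $B$ is a pro-$p$ group on two generators. Replacing $a,b$ by suitable powers gives the normalization. Note that $N$ is the normal closure of $b$.

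(2) The condition on the tuples and the two formulas follow from \eqref{norms}. At a place above $t=0$, the children of $t$ reduce to the distinct $p$-th roots of unity. Let $z_0$ be the child reducing to $1$. Then $a\in S$, the element $a_{z_0}$ generates an inertia group above $z_0=1$, and $a_z=1$ for $z\neq z_0$. Since $S$ maps onto $B_{z_0}$, the $S$-conjugates of $a$ generate $N_{z_0}$. Hence $S\supseteq\prod_z N_z$, and it follows that every tuple satisfying the condition occurs.

(3) By (1) and (2), $B'$ is the group of tuples in $\prod_z N_z$ with $\sum_z\kappa_{1-z}(g_z)=0$. It contains every $B_z'$, and by induction every $B_v'$. Any element of $S$ can be moved into $N$ by an element of $N_{z'}$ with $z'\neq z$, and this does not change its component at $z$. This gives both assertions about projections. As $b\in N$ permutes the children of $t$ cyclically, $N$ is transitive on each level.

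(4) The elements $a$ and $b^{-1}ab$ are supported on different subtrees, so $[[a,b],a]=1$. This proves the first assertion, and shows that $\gamma_3(B)\subseteq[B',N]$. By (3), $B''\supseteq[B_z',N_z]\supseteq\gamma_3(B_z)$.
\end{proof}

For $g\in S$, set
\[x(g):=\kappa_z(g_z)\in\Z_p,\qquad y(g):=\big(\kappa_{1-z}(g_z)\big)_z\in\Z_p^p.\]
The kernel of $(x,y)$ is $\prod_z B_z'$. Conjugation by an element of $B$ preserves $x$, and permutes the coordinates of $y$ according to its action on level $1$. Let $Y\subseteq\Z_p^p$ be the group of vectors with sum zero. Then $N\cap S=y^{-1}(Y)$.

\begin{Lemma}\label{orders}
The group $B[n]$ has order $p^{\ell_n}$. Its subgroup $N[n]$ has index $p^{\fl{n/2}}$, and $\gamma_3(B)[n]$ has index at most $p^{2n}$. If $k'\subseteq k$ contains the roots of unity of order $p^{\fl{n/2}+1}$, then the Galois group of $f^n(x)-t$ over $k'(t)$ is also $B[n]$.
\end{Lemma}

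\begin{proof}
The only nontrivial component of $a$ generates an inertia group above $z_0=1$, while every component of $b^p$ generates an inertia group above $z=0$. By induction, $a$ and $b$ have orders $p^{\fl{n/2}}$ and $p^{\ce{n/2}}$ in $B[n]$. Together with Fact \ref{roots}, this gives the index of $N[n]$. It also gives the bound for $\gamma_3(B)[n]$, since $B'/\gamma_3(B)$ is generated by $[a,b]$.

Put $e_n=\log_p|B[n]|$ and $m=\fl{(n-1)/2}$. By Lemma \ref{structure}(2), $S[n]$ is the group of tuples in $\prod_z B_z[n-1]$ on which the characters $\kappa_z$ agree modulo $p^m$. Therefore
\[e_n=1+pe_{n-1}-(p-1)m.\]
It follows by induction that $e_n-e_{n-1}$ equals $(p^n+1)/(p+1)$ for odd $n$, and $(p^n+p)/(p+1)$ for even $n$. Summing gives $e_n=\ell_n$.

For the last assertion, note that the ratios of the children of $t$ are $p^m$-th powers in $k'$. So their Kummer characters modulo $p^m$ already agree over $k'(z)$. By induction on $n$, the stabilizer of level $1$ in the Galois group over $k'(t)$ is contained in $S[n]$. That Galois group contains $B[n]$, and hence equals it.
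\end{proof}

\begin{Lemma}\label{normal}
Normal subgroups of $B$ have the following properties.
\begin{enumerate}
\item For each vertex $w$ of level $4$, the stabilizer of $w$ in $\gamma_3(B)$ maps onto $B_w$.
\item A nontrivial normal subgroup of $B$ contains $\gamma_3(B_v)$ for all $v$ of sufficiently large level. Two nontrivial normal subgroups never commute.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $R_v$ be the image in $B_v$ of the stabilizer of $v$ in $\gamma_3(B)$. It is normal in $B_v$. If it contains an element outside the Frattini subgroup, then $B_v/R_v$ is procyclic and $R_v\supseteq B_v'$. We find such a vertex $v$ of level at most $2$.

Let $g=[[a,b],b]$. The vector $y(g)$ is the second difference of the standard basis vector $y(a)$ with respect to a $p$-cycle. If $p$ is odd, it has a coordinate equal to $1$, and we take $v$ to be the corresponding child. If $p=2$, then $\kappa_{1-z}(g_z)=2$ for some $z$. So $g_z$ fixes each child $v$ of $z$, and $\kappa_v(g_v)=1$.

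By Lemma \ref{structure}(3), $R_w=B_w$ for the grandchildren $w$ of $v$, and then for all their descendants. Transitivity on level $4$ completes the proof.

(2) Let $R$ be normal, and suppose that $g\in R$ moves $v$. For $u,u'\in B_v'$, the element $g^{-1}u^{-1}g$ is supported outside $T_v$. Hence $[u,u']=[[g,u],u']\in R$, and $R\supseteq B_v''$. Lemma \ref{structure}(4) and transitivity on levels give the first assertion. The second follows because $\gamma_3(B)$ is nonabelian, by (1).
\end{proof}

The next lemma is the criterion used at roots of unity.

\begin{Lemma}\label{criterion}
Let $H\subseteq N$ be a subgroup such that $\kappa_{1-t}(H)=\Z_p$ and $y(H\cap S)=Y$. Then $H=N$. In particular, $N$ is generated by $b$ and $[a,b]$.
\end{Lemma}

\begin{proof}
Put $H_1=H\cap S$, and choose $h\in H$ with $\kappa_{1-t}(h)=1$. Then $h^p\in H_1$ and $x(h^p)=1$. The vector $y(h^p)\in Y$ is fixed by the $p$-cycle induced by $h$, so it is zero. Thus $(x,y)$ maps $H_1$ onto $\Z_p\times Y$. In particular, $H_1$ maps onto each $B_z/B_z'$, and hence onto each $B_z$. Put $Z_j=\prod_z\gamma_j(B_z)$. It remains to show that $H_1\supseteq Z_2$.

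We first work modulo $Z_3$. In $B_z/\gamma_3(B_z)$, the commutator is an alternating bilinear function on $B_z/B_z'=\Z_p^2$. Consequently $A=(\prod_z N_z)/Z_3$ is abelian, and its subgroup $C=Z_2/Z_3$ is a product of $p$ procyclic groups, centralized by $S$. Write $A$ additively, and let $\sigma$ denote conjugation by $h$. Then $C$ is a module over the local ring $\Z_p[\sigma]/(\sigma^p-1)$, and is generated by any generator of one of its factors.

Choose a child $z$ and an element $u\in N_z$ with $\kappa_{1-z}(u)=1$. Since $(x,y)$ maps $H_1$ onto $\Z_p\times Y$, the group $H_1Z_3/Z_3$ contains an element $g=(\sigma-1)u+w$ with $w\in C$. With $\nu=1+\sigma+\dots+\sigma^{p-1}$, it also contains
\[\nu g=(\sigma^p-1)u+\nu w.\]
The first term is the commutator of $u$ with $h^p$. It generates the factor of $C$ at $z$, because $x(h^p)=1$. The element $\nu$ lies in the maximal ideal of the local ring. So $\nu g$ generates $C$ by Nakayama's lemma, and $H_1Z_3\supseteq Z_2$.

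Now suppose that $H_1Z_{j+1}\supseteq Z_j$. Let $r\in\gamma_j(B_z)$ and $s\in B_z$. Choose $r'\in H_1$ congruent to $r$ modulo $Z_{j+1}$, and $s'\in H_1$ with $s'_z=s$. Then $[r',s']$ is congruent to $[r,s]$ modulo $Z_{j+2}$. Hence $H_1Z_{j+2}\supseteq Z_{j+1}$. By induction, $H_1Z_j\supseteq Z_2$ for all $j$, and therefore $H_1\supseteq Z_2$.

Finally, the cyclic shifts of $y([a,b])$ span $Y$, so the criterion applies to the subgroup generated by $b$ and $[a,b]$.
\end{proof}

We end the section with a result on fixed points. The use of martingales for this purpose is due to Jones (cf.\ \cite{Jones,survey}).

\begin{Lemma}\label{fixed}
Let $G\subseteq W$ be transitive on each level. Suppose that it contains $\gamma_3(B_v)$ for all $v$ of sufficiently large level. Then the proportion of elements of $G[n]$ fixing a vertex of level $n$ tends to zero.
\end{Lemma}

\begin{proof}
We claim that for every $g\in W$ and $s\geq 1$, there is $h\in B$ such that $gh$ fixes at least $s$ vertices of level $s$. After multiplying by a power of $b$, we may assume that $g$ fixes level $1$, which settles the case $s=1$. Let $s>1$, and let $z\neq z'$ be children of the root. Since $S$ maps onto $B_z$, by induction we can multiply $g$ by an element of $S$ so that it fixes $s-1$ vertices of level $s$ below $z$. The group $N_{z'}\subseteq B$ is transitive on each level of $T_{z'}$. Multiplying by one of its elements produces a further fixed vertex below $z'$, and the claim follows.

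Give $G$ its Haar probability measure. Let $G_n$ be the stabilizer of level $n$, and let $X_n(g)$ be the number of vertices of level $n$ fixed by $g$. For large $n$, the group $G_n$ acts nontrivially on level $n+1$. Indeed, if $j$ is the first level moved by $\gamma_3(B)$, we may use $\gamma_3(B_v)$ with $v$ of level $n+1-j$. By transitivity of $G$, the group $G_n$ is then transitive on the children of every vertex of level $n$. So, from some index on, $(X_n)$ is a nonnegative martingale with respect to the partitions of $G$ into cosets of $G_n$. It is therefore almost surely bounded. The sets $\{X_n\geq 1\}$ decrease with $n$, so it suffices to prove that
\[E_r=\{g\in G\mid 1\leq X_n(g)\leq r\text{ for all }n\}\]
has measure zero for each $r$.

Suppose not, and put $\delta=1/|W[r+5]|$. By the martingale convergence theorem, there are arbitrarily large $n$ and cosets $gG_n$ in which $E_r$ has relative measure greater than $1-\delta$. We may take $g\in E_r$. It fixes a vertex $w$ of level $n+4$, and hence the ancestor $v$ of $w$ at level $n$. By the claim, applied to $g_w$, and Lemma \ref{normal}(1), there is $h\in\gamma_3(B_v)\subseteq G_n$ such that $gh$ fixes at least $r+1$ vertices of level $n+r+5$ below $v$. The elements of $gG_n$ that agree with $gh$ on the first $r+5$ levels of $T_v$ have relative measure at least $\delta$. None of them lies in $E_r$, which is a contradiction.
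\end{proof}

\section{Proof of Main Results}
Let $L\supseteq k$ be algebraic over $\Q$, and let $\tau\in L\setminus\{0,1\}$. The generic tower is unramified at $t=\tau$. A choice of place above this point identifies $T_t$ with $T_\tau$, and the action of $\G_L$ on $T_\tau$ is given by a homomorphism
\[\rho_\tau:\G_L\rightarrow B,\qquad \kappa_t\circ\rho_\tau=\kappa_\tau,\qquad \kappa_{1-t}\circ\rho_\tau=\kappa_{1-\tau}.\]
The same holds at each vertex. Lemma \ref{structure}(1) gives the following Frattini criterion, which is of the kind used in \cite{basilica,BGJT}.

\begin{Fact}\label{frattini}
If $\tau$ and $1-\tau$ are independent in $L^\times/L^{\times p}$, then $\rho_\tau$ is surjective.
\end{Fact}

\begin{Lemma}\label{kummer}
Let $F$ be a number field.
\begin{enumerate}
\item Suppose that $F\cap k=\Q(\xi)$, where $\xi\in\mu_{p^\infty}$ and $\xi\neq\pm1$. The kernel of $F^\times/F^{\times p}\rightarrow (Fk)^\times/(Fk)^{\times p}$ has order $p$ and is generated by $\xi$. In particular, $1-\xi$ is not a $p$-th power in $k$.
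\item Multiplicatively independent elements of $F^\times$ have $\Z_p$-linearly independent Kummer characters on $\G_{Fk}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1), $Fk/F$ is a $\Z_p$-extension with first layer $F(\xi^{1/p})$. The last assertion follows by taking $F=\Q(\xi)$, where $1-\xi$ is a prime element. For (2), choose a finite set of places $\Sigma$ outside which the elements are units. The Kummer map from $\mathcal{O}_{F,\Sigma}^\times\otimes\Z_p$ to $H^1(\G_F,\Z_p(1))$ is injective. The kernel of restriction to $\G_{Fk}$ is $H^1(\Gal(Fk/F),\Z_p(1))$, which is finite.
\end{proof}

We shall also use the following remark. If $\Delta$ is a cyclic $p$-group, then every nonzero ideal of $\F_p[\Delta]$ contains the norm element. Thus a module homomorphism from $\F_p[\Delta]$ is injective as soon as it does not kill the norm element.

\begin{Th}\label{main2}
Let $\xi\neq 1$ be a root of unity of $p$-power order, and put $H=\rho_\xi(\G_k)$.
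\begin{enumerate}
\item If $\xi\neq -1$, then $H=N$.
\item If $\xi=-1$, then the stabilizer of level $2$ in $H$ maps onto $B_\beta$ for each vertex $\beta$ of level $2$.
\item In both cases, $H$ is finitely generated, and it contains $\gamma_3(B_v)$ for all $v$ of sufficiently large level.
\end{enumerate}
\end{Th}

\begin{proof}
First suppose that $\xi\neq-1$. We have $H\subseteq N$, because $\kappa_\xi=0$. By Lemma \ref{kummer}(1), $\kappa_{1-t}(H)=\Z_p$. Let $z$ be a child of $\xi$, and put $K=\Q(\xi)$, $F=K(z)$ and $\Delta=\Gal(F/K)$. Then $\Delta$ has order $p$, and $F\cap k=K$. Consider the map
\[\F_p[\Delta]\rightarrow F^\times/F^{\times p},\qquad 1\mapsto 1-z.\]
By \eqref{norms}, it sends the norm element to the nontrivial class of $\xi$, so it is injective. By Lemma \ref{kummer}(1), the conjugates of $1-z$ span a space of dimension $p-1$ in $(Fk)^\times/(Fk)^{\times p}$. Hence the reduction of $y(H\cap S)\subseteq Y$ in $\F_p^p$ has dimension $p-1$, and $y(H\cap S)=Y$. Lemma \ref{criterion} shows that $H=N$ and that this group is finitely generated. It contains every $B_v'$ by Lemma \ref{structure}(3).

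Now let $p=2$ and $\xi=-1$. The vertices of level $2$ are the roots of the irreducible polynomial $x^4-2x^2-1$. They are $\pm\beta$ and $\pm i/\beta$, where $\beta=\sqrt{1+\sqrt2}>0$. All of them lie in $L=k(\beta)$, which is Galois over $\Q$. The field $F=\Q(\beta)$ is not Galois over $\Q$, so $F\cap k=\Q(\sqrt2)$. The quadratic extensions of $\Q(\sqrt2)$ inside $k$ are obtained from square roots of $-1$ and $\pm(2+\sqrt2)$. Therefore an element of $F^\times$ which is a square in $L$ lies in $\langle-1,2+\sqrt2\rangle F^{\times2}$, and its norm to $\Q(\sqrt2)$ is a square. The norms of $\beta$, $1-\beta$ and $\beta(1-\beta)$ are
\[-(1+\sqrt2),\qquad -\sqrt2,\qquad 2+\sqrt2.\]
The first is negative, and the other two have odd valuation at $\sqrt2$, so none is a square. By Fact \ref{frattini}, $\rho_\beta:\G_L\rightarrow B_\beta$ is surjective. The same holds at the conjugate vertices, which proves (2).

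Let $\beta'\neq\beta$ be another vertex of level $2$. We show that $\beta'$, $1-\beta$ and $1-\beta'$ are multiplicatively independent. Suppose that
\[(\beta')^e(1-\beta)^j(1-\beta')^l=1.\]
The element $\beta'$ is a unit, while $1-\beta$ and $1-\beta'$ are conjugate algebraic integers of norm $-2$. Hence $l=-j$. The nontrivial element of $\Gal(L/k)$ negates all four vertices. Applying it and dividing gives
\[\left(\frac{1-\beta}{1+\beta}\right)^j=\pm\left(\frac{1-\beta'}{1+\beta'}\right)^j.\]
The fraction on the left has absolute value less than $1$, and the fraction on the right has absolute value at least $1$. Thus $j=l=0$, and then $e=0$.

By Lemma \ref{kummer}(2), $\kappa_{1-\beta}$ is not a combination of $\kappa_{\beta'}$ and $\kappa_{1-\beta'}$ on $\G_L$. By Lemma \ref{structure}(1), it does not factor through $\rho_{\beta'}$. So $\rho_\beta(\ker\rho_{\beta'})$ is a nontrivial normal subgroup of $B_\beta$. Let $U_1,U_2,U_3\subseteq\G_L$ be the kernels at the three vertices $\beta'\neq\beta$. The group $[[U_1,U_2],U_3]$ acts trivially outside $T_\beta$. By Lemma \ref{normal}(2), its image in $B_\beta$ is nontrivial, and contains $\gamma_3(B_v)$ for all $v$ sufficiently far below $\beta$. The argument applies to the other three vertices by conjugation.

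It remains to prove finite generation. Choose $m\geq2$ such that $H$ contains the normal subgroup $Z=\prod_v\gamma_3(B_v)$, where $v$ runs over level $m$. An open subgroup of $H/Z$ embeds in the finitely generated nilpotent group $\prod_v B_v/\gamma_3(B_v)$, so $H/Z$ is finitely generated. By (2), the stabilizer of $v$ in $H$ maps onto $B_v$. Lemma \ref{structure}(4) then shows that $Z$ is the normal closure in $H$ of a finite set. Hence the Frattini quotient of $H$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The vertices of $T_\xi$ are algebraic integers. By \eqref{norms} and induction, $v$ and $1-v$ are units outside $p$ for each vertex $v$. So $K_{n+1}/K_n$ is a Kummer extension of exponent dividing $p$ which is unramified outside $p$.

By Fact \ref{roots}, $K_n$ contains $k'=\Q(\xi^{1/p^{\fl{n/2}}})$, which has degree $p^{\fl{n/2}}$ over $K$. In particular, $k\subseteq K_\infty$ and $H=\Gal(K_\infty/k)$. By the last assertion of Lemma \ref{orders}, specialization embeds $\Gal(K_n/k')$ in $B[n]$. Its image lies in the kernel of $\kappa_t$ modulo $p^{\fl{n/2}}$, which is $N[n]$. Thus
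\[H[n]\subseteq\Gal(K_n/k')\subseteq N[n].\]
It follows that $[K_n:K]\leq p^{\ell_n}$, with equality for $\xi\neq-1$ by Theorem \ref{main2}(1). For $\xi=-1$, Theorem \ref{main2}(3) and Lemma \ref{orders} give an integer $m$ such that
\[\log_2[K_n:\Q]\geq 2^m(\ell_{n-m}-2n)=\ell_n+O(n).\]
This proves (1). Part (2) follows, since $\log_p|W[n]|=1+p+\dots+p^{n-1}$.

The group $H$ is finitely generated by Theorem \ref{main2}(3). To finish (3), it suffices to find infinitely many cyclic extensions of $k$ of degree $p$ which are unramified outside $p$ and lie in a pro-$p$ extension of $K$. Fix $\eta\in\mu_{p^\infty}$ with $\eta\neq\pm1$, and let $\theta^{p^m}=\eta$. The norm of $1-\theta$ to $\Q(\eta)$ is $1-\eta$, which is not a $p$-th power in $k$. By the remark preceding Theorem \ref{main2}, the $p^m$ conjugates of $1-\theta$ over $\Q(\eta)$ are independent in $k^\times/k^{\times p}$. As $m$ varies, their $p$-th roots give the required extensions.
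\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic}]
The group $\Gal(M/\Q(i))$ is a free pro-$2$ group of rank $2$ (see \cite{Mark}). For every finite extension $L$ of $k$ in $M$, the group $\Gal(M/L)$ is therefore free. It is not finitely generated, by the preceding proof. Two nontrivial normal subgroups of a free pro-$2$ group have nontrivial intersection, since otherwise the group would contain $\Z_2^2$. So it is enough to show that $\Gal(M/\Omega k)\neq1$ for each iterated extension $\Omega\subseteq M$ attached to a quadratic polynomial $\varphi\in\Q[x]$ and a rational point.

If $\varphi$ is not postcritically finite, then infinitely many primes ramify in its iterated extension at any non-exceptional point \cite{Bridy}. Such a polynomial has no finite exceptional point. Hence $\varphi$ is postcritically finite, and it is conjugate over $\Q$ to $x^2$, $x^2-2$ or $1-x^2$. In the first two cases $\Gal(\Omega/\Q)$ is solvable, whereas $\Gal(M/k)$ is not.

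Let $\varphi=1-x^2$, with base point $\tau$. The points $0$ and $1$ give the same field as $-1$. For $\tau\neq0,1$, Fact \ref{roots} shows that $\tau$ and $1-\tau$ are units outside $2$, so $\tau\in\{-1,2,1/2\}$. In each case we find a level, and a finite extension $L$ of $k$ in $M$ containing its vertices $v$, such that all the groups $\rho_v(\G_L)$ are finitely generated. Each $\rho_v$ then has nontrivial kernel in $\Gal(M/L)$. The intersection of these kernels is nontrivial and fixes $\Omega$, as required.

For $\tau=-1$, use level $2$ and Theorem \ref{main2}(2). For $\tau=2$, the children are $\pm i$, and Theorem \ref{main2}(3) applies to them with $L=k$. For $\tau=1/2$, let $v$ be a vertex of level $2$, with parent $z=\pm1/\sqrt2$. Then $v$ generates $F=\Q(\lambda)\subseteq k$, where $\lambda=\sqrt{2+\sqrt2}$. An element of $F^\times$ which is a square in $k$ lies in $\langle-1,2+\lambda\rangle F^{\times2}$, so its norm to $\Q(\sqrt2)$ is totally positive. The norms of $v$, $1-v$ and $v(1-v)$ are $z-1$, $z$ and $z(z-1)$, and none of these is totally positive. By Fact \ref{frattini}, $\rho_v(\G_k)=B_v$, which has two generators.
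\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
First take $\varphi=f$. Let $\xi$ have order $p$, and put $G=\Gal(K_\infty/K)$. This group is transitive on each level. For odd $p$ this holds because it contains $N$. For $p=2$ it follows from transitivity on level $2$ and Theorem \ref{main2}(2). By Theorem \ref{main2}(3) and Lemma \ref{fixed}, the proportion $\epsilon_n$ of elements of $G[n]$ with a fixed vertex at level $n$ tends to zero.

Put $u_j=f^j(u)$. No $u_j$ is zero, as the orbit is infinite. Fix $n$, and let $q$ be a prime that divides some $u_j$ but does not divide $pu_0u_1\cdots u_{n+1}$. Take $j$ minimal, so that $j\geq n+2$. Then $u_{j-1}^p\equiv1\pmod q$. Moreover $u_{j-1}\not\equiv1\pmod q$, since otherwise $q$ would divide $u_{j-2}$. So there is a prime $\mathfrak q$ of $K$ of norm $q$ such that $u_{j-1}\equiv\xi\pmod{\mathfrak q}$.

The polynomial $f^n(x)-\xi$ has the root $u_{j-1-n}$ modulo $\mathfrak q$. It is separable modulo $\mathfrak q$, because its derivative at a root is $\pm p^n$ times a product of vertices. Hence the Frobenius class of $\mathfrak q$ has a fixed vertex at level $n$. By the Chebotarev density theorem, the primes $q$ in question have upper density at most $\epsilon_n$. Letting $n$ tend to infinity proves the theorem for $f$.

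The polynomial $\psi=x^2-1$ is conjugate to $1-x^2$ by $x\mapsto-x$, so the theorem holds for $\psi$. For $\varphi=x^2+2x-1$, we have $\varphi^n(u)=\psi^n(u+1)-1$, and this number divides $\psi^{n+1}(u+1)$. The last case follows.
\end{proof}

\end{document}
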